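\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Cb}{C^\infty_{\mathrm{b}}(\R^d)}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}(\R^d)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Liouville theorem by Bernstein's method]{The Liouville theorem for L\'evy operators by Bernstein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibaud, del Teso, Endal and Jakobsen described all bounded solutions of $\cL[u]=0$ in $\R^d$ for an arbitrary L\'evy operator $\cL$, and deduced a necessary and sufficient condition for the Liouville property. We give a short self-contained proof of both theorems. It rests on one application of the maximum principle, to the function $\cL[u^2]+\veps u^2$, which deals with diffusion and jumps at once. No Fourier analysis, semigroup, heat kernel, or earlier Liouville or Choquet--Deny theorem is needed.
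\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A bounded harmonic function on $\R^d$ is constant. The same question can be asked for any linear translation invariant operator $\cL$ that satisfies the maximum principle:
\begin{equation}\label{mp}
\cL[w](x)\leq 0\quad\text{whenever $x$ is a global maximum point of $w$.}
\end{equation}
By Courr\`ege \cite{Cou64}, such operators are the L\'evy operators
\begin{equation}\label{op}
\begin{split}
\cL[w](x)={}&\sum_{j=1}^P(\sigma_j\cdot D)^2w(x)+b\cdot Dw(x)\\
&+\int_{\R^d\setminus\{0\}}\big(w(x+z)-w(x)-z\cdot Dw(x)\mathbf{1}_{|z|\leq1}\big)\dd\mu(z),
\end{split}
\end{equation}
where
\begin{align}
&b\in\R^d\ \text{ and }\ \sigma=(\sigma_1,\dots,\sigma_P)\in\R^{d\times P},\label{Asb}\tag{$\mathrm{A}_{\sigma,b}$}\\
&\text{$\mu\geq0$ is a Radon measure on $\R^d\setminus\{0\}$ with }\int\min\{|z|^2,1\}\dd\mu(z)<\infty.\label{Amu}\tag{$\mathrm{A}_\mu$}
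\end{align}
The second order term equals $\mathrm{tr}(\sigma\sigma^{\mathsf T}D^2w)$. We take \eqref{op} as the definition of $\cL$, and any of its three parts may be degenerate or absent.

Alibaud, del Teso, Endal and Jakobsen \cite{ADEJ} answered the question for this entire class. \emph{The purpose of this paper is to give a simpler proof of their two main theorems, under the original hypotheses.}

To state them, let $G_\mu$ be the smallest closed additive subgroup of $\R^d$ that contains $\supp(\mu)$, and set
\[
V_\mu:=\{g\in\R^d:\ \R g\subseteq G_\mu\},\qquad
c_\mu:=-\int_{\{|z|\leq1\}\setminus V_\mu}z\dd\mu(z).
\]
The integral converges absolutely by Lemma \ref{lem:group} below. Finally, set
\[
W_{\sigma,b+c_\mu}:=\mathrm{span}_\R\{\sigma_1,\dots,\sigma_P,b+c_\mu\},\qquad
H:=\overline{G_\mu+W_{\sigma,b+c_\mu}}.
\]

\begin{theorem}[Liouville, {\cite[Theorem 1.1]{ADEJ}}]\label{thm:L}
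Let $\cL$ be given by \eqref{op} with \eqref{Asb} and \eqref{Amu}. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item Every $u\in L^\infty(\R^d)$ with $\cL[u]=0$ in $\mathcal D'(\R^d)$ is a.e.\ constant.
\item $H=\R^d$.
\end{enumerate}
\end{theorem}

It follows from a description of all bounded solutions.

\begin{theorem}[Periodicity, {\cite[Theorem 1.2]{ADEJ}}]\label{thm:P}
Let $\cL$ be given by \eqref{op} with \eqref{Asb} and \eqref{Amu}, and let $u\in L^\infty(\R^d)$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\cL[u]=0$ in $\mathcal D'(\R^d)$.
\item $u$ is a.e.\ $H$-periodic.
\end{enumerate}
\end{theorem}

Three kinds of proofs are in the literature. The one in \cite{ADEJ} treats jumps and diffusion separately. For the jumps it follows Choquet and Deny \cite{CD60}, extracting a limit of translates and propagating a maximum. For the diffusion it uses the heat kernel and the classical Liouville theorem. The two parts are joined through the structure theorem for closed subgroups of $\R^d$. A second route, taken by Berger and Schilling \cite{BS}, passes to the semigroup generated by $\cL$ and quotes the Choquet--Deny theorem; see Killick and Lee \cite{KL} for this route on Lie groups. The third and so far shortest route is that of Berger, Schilling and Shargorodsky \cite{BSS} and of Grzywny and Kwa\'snicki \cite{GK}. It locates the support of $\widehat u$ by means of Wiener's Tauberian theory, and shows that the Liouville property holds exactly when the symbol of $\cL$ vanishes only at the origin. Further arguments are then needed to obtain periodicity and to identify $H$. On the other hand, that method also covers operators without a maximum principle and unbounded solutions, which we do not consider.

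Our argument is the following. Let $u$ be a smooth bounded solution. Then $f:=\cL[u^2]$ is a sum of squares of derivatives and increments of $u$. These are solutions too, and the square of a solution is a subsolution. Hence $\cL[f]\geq0$, and so
\[
\cL[f+\veps u^2]\geq\veps f\qquad\text{for all }\veps>0.
\]
The maximum principle turns this into $0\leq f\leq\veps\|u\|_\infty^2$. Thus all the squares vanish, and what is left of the equation is $(b+c_\mu)\cdot Du=0$.

The ingredients are classical. Auxiliary functions of the type $|Du|^2+\lambda u^2$ are due to Bernstein \cite{Ber06}. They have been used to estimate derivatives for nonlocal equations by Biswas, Jakobsen and Karlsen \cite{BJK} and by Cabr\'e, Dipierro and Valdinoci \cite{CDV}. The function $f$ is the carr\'e du champ of $u$, and $\cL[f]\geq0$ is the nonnegative curvature condition of Bakry and \'Emery \cite{BE}. Hua \cite{Hua} derived Liouville theorems on manifolds and graphs from that condition, using the heat semigroup. Closest in spirit is the proof of the Choquet--Deny theorem on abelian groups in Raugi \cite{Rau}, where the mean square increments of a bounded harmonic function along the random walk are shown to be both nondecreasing and summable.\footnote{We refer only to the abelian argument. On the withdrawn claim of \cite{Rau} for general nilpotent groups, see the introduction of \cite{KL}.} The mollification step and the computation of the drift $b+c_\mu$ follow \cite{ADEJ}. What we add is the observation that Bernstein's function with a \emph{small} weight on $u^2$ proves Theorem \ref{thm:P} directly from the formula \eqref{op}. We have not seen this proof elsewhere. No result from the works above is used in it.

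\subsubsection*{Outline of the paper}
After the preliminaries below, Section \ref{sec:proofs} proves the two theorems. Section \ref{sec:ex} contains three illustrations that are not needed for the proofs.

\subsubsection*{Notation and preliminaries}
Functions are real-valued, and $\Cb$ consists of the smooth functions that are bounded together with all their derivatives. We write
\[
\delta_zw(x):=w(x+z)-w(x),
\]
and call $w$ \emph{$S$-periodic} if $\delta_sw=0$ for all $s\in S$. The periods of a continuous function form a closed subgroup of $\R^d$. The set $\supp(\mu)$ consists of the points $z\neq0$ all of whose neighbourhoods have positive measure; its complement is $\mu$-null.

By Taylor's formula,
\begin{equation}\label{taylor}
\big\|\delta_zw-z\cdot Dw\,\mathbf 1_{|z|\leq1}\big\|_{L^p}\leq C\|w\|_{W^{2,p}}\min\{|z|^2,1\},\qquad p\in\{1,\infty\}.
\end{equation}
The case $p=\infty$ shows that $\cL$ maps $\Cb$ into itself and commutes there with derivatives, as well as with translations. Moreover \eqref{mp} holds for $w\in\Cb$, because $Dw=0$, $D^2w\leq0$ and $\delta_zw\leq0$ at a global maximum point. The case $p=1$ gives a meaning to the next definition.

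\begin{definition}
Let $u\in L^\infty(\R^d)$. The distribution $\cL[u]$ is given by $\langle\cL[u],\psi\rangle:=\int u\,\cL^*[\psi]\dd x$ for $\psi\in\Cc$, where $\cL^*$ is \eqref{op} with $b$ replaced by $-b$ and $\mu$ by its image under $z\mapsto-z$. We call $u$ \emph{a.e.\ $S$-periodic} if $\delta_su=0$ in $\mathcal D'(\R^d)$ for each $s\in S$.
\end{definition}

Let $(\rho_\eta)_{\eta>0}\subset\Cc$ be a standard mollifier.

\begin{lemma}\label{lem:moll}
Let $u\in L^\infty(\R^d)$ and $u_\eta:=\rho_\eta*u\in\Cb$. Then $\cL[u]=0$ in $\mathcal D'(\R^d)$ if and only if $\cL[u_\eta]=0$ for all $\eta$, and $u$ is a.e.\ $S$-periodic if and only if every $u_\eta$ is $S$-periodic.
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{taylor} with $p=1$, we have $\cL[u_\eta]=\cL[\rho_\eta]*u$. Since $\cL[\rho_\eta](x-\cdot)=\cL^*[\rho_\eta(x-\cdot)]$, this means that $\cL[u_\eta]=\rho_\eta*\cL[u]$. Also $\delta_su_\eta=\rho_\eta*\delta_su$, and a distribution is zero exactly when all its mollifications are.
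\end{proof}

\section{Proofs}\label{sec:proofs}

Throughout, $\cL$ is given by \eqref{op}, and \eqref{Asb} and \eqref{Amu} hold.

\subsection{The maximum principle in the whole space}

A bounded function need not attain its supremum. The usual remedy is to add a small bump.

\begin{lemma}\label{lem:max}
Let $w\in\Cb$, $\veps>0$ and $K\in\R$. If $\cL[w]\geq\veps(w-K)$ in $\R^d$, then $w\leq K$.
\end{lemma}

\begin{proof}
Fix $\phi\in\Cc$ with $0\leq\phi\leq1=\phi(0)$. Given $\eta>0$, choose $y$ with $w(y)>\sup w-\eta$. The function $w+\eta\phi(\cdot-y)$ is larger than $\sup w$ at $y$ and at most $\sup w$ outside a compact set. It therefore has a global maximum point $x$, and $w(x)>\sup w-\eta$. By \eqref{mp},
\[
\veps(\sup w-\eta-K)\leq\cL[w](x)\leq-\eta\,\cL[\phi](x-y)\leq\eta\|\cL[\phi]\|_\infty.
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Periodicity along the diffusion and the jumps}

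For $v\in\Cb$, inserting the identities $D(v^2)=2vDv$ and $\delta_z(v^2)=2v\,\delta_zv+(\delta_zv)^2$ in \eqref{op} gives
\begin{equation}\label{square}
\cL[v^2]=2v\cL[v]+2\sum_{j=1}^P(\sigma_j\cdot Dv)^2+\int(\delta_zv)^2\dd\mu(z).
\end{equation}
In particular, $\cL[v]=0$ implies $\cL[v^2]\geq0$. The next result is the main step.

\begin{proposition}\label{prop:key}
If $u\in\Cb$ and $\cL[u]=0$, then
\begin{equation}\label{flat}
\sigma_j\cdot Du=0\ \text{ for all $j$}\qquad\text{and}\qquad\delta_zu=0\ \text{ for all }z\in\supp(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Let $f:=\cL[u^2]\in\Cb$. By \eqref{square},
\begin{equation}\label{f}
f=2\sum_{j=1}^P(\sigma_j\cdot Du)^2+\int(\delta_zu)^2\dd\mu(z)\geq0.
\end{equation}
The functions $\sigma_j\cdot Du$ and $\delta_zu$ solve the same equation as $u$, so
\[
\cL[f]=2\sum_{j=1}^P\cL\big[(\sigma_j\cdot Du)^2\big]+\int\cL\big[(\delta_zu)^2\big]\dd\mu(z)\geq0.
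\]
Here $\cL$ passes under the integral by dominated convergence, \eqref{taylor} and Fubini's theorem. Indeed $\|\delta_zu\|_{W^{2,\infty}}\leq C\min\{|z|,1\}$, so $\|(\delta_zu)^2\|_{W^{2,\infty}}\leq C'\min\{|z|^2,1\}$, which is $\mu$-integrable.

For $\veps>0$, the function $w:=f+\veps u^2$ therefore satisfies
\[
\cL[w]=\cL[f]+\veps f\geq\veps f\geq\veps\big(w-\veps\|u\|_\infty^2\big).
\]
Lemma \ref{lem:max} gives $f\leq w\leq\veps\|u\|_\infty^2$. As $\veps$ is arbitrary, $f=0$. Since $z\mapsto\delta_zu(x)$ is continuous for each $x$, \eqref{flat} now follows from \eqref{f}.
\end{proof}

\subsection{The remaining drift}

We first check that $c_\mu$ is well defined. The argument is a standard one for closed subgroups, cf.\ \cite[Ch.~VII, \S1]{Bou}.

\begin{lemma}\label{lem:group}
There is $r>0$ such that $G_\mu\cap\{|z|<r\}\subseteq V_\mu$. Consequently $\mu(\R^d\setminus V_\mu)\leq\mu(\{|z|\geq r\})<\infty$, and the integral defining $c_\mu$ converges absolutely.
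\end{lemma}

\begin{proof}
Clearly $V_\mu$ is a linear subspace contained in $G_\mu$. Suppose that $g_n\in G_\mu\setminus V_\mu$ and $g_n\to0$. Subtracting from $g_n$ its orthogonal projection on $V_\mu$, we may assume that $g_n\perp V_\mu$. Along a subsequence, $g_n/|g_n|$ tends to a unit vector $e\perp V_\mu$. But $te=\lim_n\lfloor t/|g_n|\rfloor\,g_n\in G_\mu$ for every $t\in\R$, so $e\in V_\mu$, a contradiction. The second claim follows because $\mu$ is concentrated on $G_\mu$.
\end{proof}

\begin{lemma}\label{lem:drift}
If $u\in\Cb$ satisfies \eqref{flat}, then $\cL[u]=(b+c_\mu)\cdot Du$.
\end{lemma}

\begin{proof}
The periods of $u$ form a closed subgroup containing $\supp(\mu)$, hence also $G_\mu$ and $V_\mu$. Thus $z\cdot Du=0$ for $z\in V_\mu$. In \eqref{op}, the second order term vanishes, and the integrand equals $-z\cdot Du\,\mathbf 1_{\{|z|\leq1\}\setminus V_\mu}(z)$ for $\mu$-a.e.\ $z$.
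\end{proof}

\subsection{Proofs of Theorems \ref{thm:L} and \ref{thm:P}}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Lemma \ref{lem:moll} it suffices to consider $u\in\Cb$. By Proposition \ref{prop:key} and Lemma \ref{lem:drift},
\[
\cL[u]=0\quad\Longleftrightarrow\quad\text{\eqref{flat} holds and }(b+c_\mu)\cdot Du=0.
\]
The right-hand side says that the closed group of periods of $u$ contains $\supp(\mu)$ and the lines $\R\sigma_1,\dots,\R\sigma_P,\R(b+c_\mu)$. The smallest closed subgroup containing these sets is $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
(b) $\Rightarrow$ (a) \ By Theorem \ref{thm:P} and Lemma \ref{lem:moll}, all mollifications of a bounded solution $u$ are constant. Hence $u$ is a.e.\ constant.

\smallskip
\noindent(a) $\Rightarrow$ (b) \ The function $u(x):=\min\{1,\dist(x,H)\}$ is bounded and $H$-periodic, so it is a solution by Theorem \ref{thm:P}. By (a) and continuity it is identically equal to $u(0)=0$. Since $H$ is closed, $H=\R^d$.
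\end{proof}

\section{Examples}\label{sec:ex}

The first example shows how the work is shared between the two steps of the proof.

\begin{example}
Let $d=1$ and $\cL[u](x)=u(x+1)-u(x)+\beta u'(x)$. Here $\mu$ is the unit mass at $1$, $b=\beta+1$ and $c_\mu=-1$. For a smooth bounded solution, $f=(\delta_1u)^2$ whatever the value of $\beta$, and Proposition \ref{prop:key} shows that $u$ is $1$-periodic. The equation then reads $\beta u'=0$. Accordingly, $H=\Z$ if $\beta=0$ and $H=\R$ otherwise.
\end{example}

The other two recover results from the approaches discussed in Section \ref{sec:intro}.

\begin{example}
Let $\mu$ be finite and $\cL[u]=\int\delta_zu\dd\mu(z)$, so that $\sigma=0$ and $b=\int_{|z|\leq1}z\dd\mu(z)$. Then
\[
b+c_\mu=\int_{\{|z|\leq1\}\cap V_\mu}z\dd\mu(z)\in V_\mu,
\]
and hence $H=G_\mu$. In this case Theorem \ref{thm:P} is the theorem of Choquet and Deny \cite{CD60} for bounded functions on $\R^d$.
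\end{example}

\begin{example}
Define the symbol $\Psi$ by $\cL[e^{i\xi\cdot x}]=-\Psi(\xi)e^{i\xi\cdot x}$. Applied to real and imaginary parts, Theorem \ref{thm:P} gives
\[
\{\Psi=0\}=\{\xi\in\R^d:\ \xi\cdot h\in2\pi\Z\ \text{ for all }h\in H\}.
\]
A closed subgroup of $\R^d$ is proper if and only if some nontrivial character equals $1$ on it \cite[Ch.~VII, \S1]{Bou}. So $H=\R^d$ if and only if $\{\Psi=0\}=\{0\}$, which is the form of the Liouville criterion in \cite{BS,BSS}.
\end{example}

\end{document}
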